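# The optimal inequality between scalar curvature, bottom spectrum and cowaist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that a complete spin $m$-manifold with relative $\widehat A$-cowaist $\mathrm{cw}$ satisfies $\inf\operatorname{scal}+\frac{4m}{m-1}\lambda_1\le 2m(m-1)/\mathrm{cw}$. For $m\ge3$ we prove
$$\inf\operatorname{scal}+\frac{4m}{m-1}\lambda_1\le\max\Big\{\frac{2m(m-1)}{\mathrm{cw}}-\frac{4\lambda_1}{(m-1)(m-2)},\ 0\Big\}.$$
This is strictly stronger whenever $\lambda_1>0$ and $0<\mathrm{cw}<\infty$. We also construct extremal manifolds, which show that the new bound is best possible for all prescribed lower bounds on $\lambda_1$ and on the cowaist.

## 1. Introduction

Throughout, $(M,g)$ is a complete connected Riemannian spin manifold without boundary, of dimension $m\ge3$. We write $\lambda_1(M)$ for the bottom of the spectrum of $-\Delta$, and put
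$$a=\frac{4m}{m-1},\qquad b=\frac{4(m-1)}{m-2}=a+\frac{4}{(m-1)(m-2)}.$$

### Previous results

Extending work of Davaux [Da], Liu [L1] proved
$$\inf_M\operatorname{scal}+a\,\lambda_1(M)\le\frac{2m(m-1)}{\widehat A^+\text{-cw}_2(M)},\tag{1.1}$$
where $\widehat A^+\text{-cw}_2$ is the relative $\widehat A$-cowaist. The constants come from two models: the round sphere, where $\lambda_1=0$, and hyperbolic space, where the right-hand side vanishes.

Wang–Zhu [WZ1, WZ2] and Bei–Cecchini [BC] studied the inequality $\inf\operatorname{scal}\le-a\lambda_1$ and its equality case on universal covers of closed manifolds. Munteanu–Wang [MW] proved it for three-manifolds under topological assumptions. Liu also proved a Llarull-type version [L2] and a version for partitioned manifolds [L3]. To my knowledge, (1.1) is the best known bound when $\lambda_1>0$ and the cowaist is finite. We determine the optimal bound in this range.

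### The invariant

Let $X=M$ if $m$ is even, and $X=M\times S^1$ if $m$ is odd. An *admissible pair* $\mathbf E=(E_0,E_1)$ consists of two Hermitian bundles with metric connections on $X$ such that:

- outside a compact set they are flat and are identified by a parallel unitary isomorphism;
- $\int_X\widehat A(M)\wedge(\operatorname{ch}E_0-\operatorname{ch}E_1)\ne0$.

For $x\in M$, let $|R^{\mathbf E}|(x)$ be the largest operator norm of $R^{E_i}(e,e')$, over $i=0,1$ and unit vectors $e,e'\in T_xM$. In odd dimensions we also maximize over the points of $\{x\}\times S^1$. Define
$$\kappa(M)=\inf_{\mathbf E}\ \max_M|R^{\mathbf E}|.$$
Liu's pairs and triples are by definition trivial at infinity, and they give admissible pairs (Section 2). Hence
$$\kappa(M)\le 1/\widehat A^+\text{-cw}_2(M).\tag{1.2}$$

### New results

For $\lambda,\kappa\geq 0$, set
$$S(\lambda,\kappa)=\max\{\,2m(m-1)\kappa-b\lambda,\ -a\lambda\,\}.$$

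**Theorem A.** $\ \inf_M\operatorname{scal}\le S\big(\lambda_1(M),\kappa(M)\big)$.

By (1.2), this implies the inequality in the abstract.

**Theorem B (optimality).** *For all $\lambda,\kappa\ge0$ there is a complete locally conformally flat spin $m$-manifold with*
$$\lambda_1(M)=\lambda,\qquad \kappa(M)\le\kappa,\qquad \inf_M\operatorname{scal}=S(\lambda,\kappa).$$
*If $S(\lambda,\kappa)>-a\lambda$, then $\kappa(M)=\kappa$. For even $m$, these statements also hold with $1/\widehat A^+\text{-cw}_2(M)$ in place of $\kappa(M)$.*

Two consequences follow by substitution.

1. If $\operatorname{scal}\ge0$, then
$$\inf\operatorname{scal}+\frac{4(m-1)}{m-2}\lambda_1\le2m(m-1)\kappa(M),$$
and both constants are optimal.
2. If $\operatorname{scal}\ge-m(m-1)$, then
$$\lambda_1\le\max\Big\{\frac{(m-1)^2}4,\ \frac{m(m-2)}4\big(1+2\kappa(M)\big)\Big\}.$$
So Cheng's bound $\lambda_1\le(m-1)^2/4$ holds as soon as $1/\kappa(M)\ge2m(m-2)$, and this threshold is optimal. Inequality (1.1) gives Cheng's bound only for infinite cowaist.

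Theorem A follows from a statement about the conformal Laplacian $-b\Delta+\operatorname{scal}$.

**Theorem C.** *Suppose there are $c\in[0,a)$, $\delta>0$ and a compact set $K\subset M$ such that*
$$\int c|d\varphi|^2+\operatorname{scal}\varphi^2\ge\delta\int\varphi^2\qquad\text{for all }\varphi\in C_c^\infty(M\setminus K).\tag{1.3}$$
*Then every admissible pair $\mathbf E$ satisfies*
$$\inf_{\varphi\in C_c^\infty(M),\ \|\varphi\|_2=1}\ \int b|d\varphi|^2+\big(\operatorname{scal}-2m(m-1)|R^{\mathbf E}|\big)\varphi^2\ \le\ 0 .$$

On closed manifolds, the link between harmonic spinors and the conformal Laplacian is due to Hijazi [Hi]. We follow its derivation from the refined Kato inequality in [CGH]; see [Gr] for complete manifolds of finite volume. In infinite volume the relevant test function $|u|^{(m-2)/(m-1)}$ need not be square integrable, and the conclusion of Theorem C is false on hyperbolic space. The main analytic point here is that (1.3) forces square integrability.

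The extremal manifolds in Theorem B are built from trees of round spheres joined by many thin necks.

## 2. Admissible pairs

For even $m$, (1.2) is immediate. Let $m$ be odd, and let $\rho:M\to U(l)$ be locally constant outside a compact set. Put $\omega=\rho^{-1}d\rho$. Choose a smooth $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

Give the trivial bundle on $M\times[0,1]$ the connection $d+\beta(t)\omega$, and glue its ends by $\rho$. The resulting bundle $W_\rho$ on $X$ has curvature
$$\beta'\,dt\wedge\omega-\beta(1-\beta)\omega^2 .$$
It is flat at infinity, and its curvature along $M$ is bounded in norm by that of $R^\rho=\frac14\omega^2$. The integral of $\operatorname{ch}W_\rho$ over $S^1$ is the transgression form that defines the odd Chern character of $\rho$, up to normalization conventions [Ge].

An admissible triple $(\mathcal E,\mathcal F,\rho)$ in the sense of [L1] therefore gives an admissible pair $(\mathcal E\otimes W_\rho,\mathcal F\otimes W_\rho)$, with $|R^{\mathbf E}|\le\|R^{\mathcal E\oplus\mathcal F}\|_\infty+\|R^\rho\|_\infty$. This proves (1.2).

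The next lemma is standard; compare [Ll, LSWZ].

**Lemma 2.1.** *Let $\Phi:M\to S^m$ be a smooth map to the unit sphere, locally constant outside a compact set and of nonzero degree. Then there is an admissible pair, trivial at infinity, with $|R^{\mathbf E}|\le\frac12|\Lambda^2d\Phi|$.*

*Proof.* Outside a suitable compact domain, $\Phi$ takes finitely many values. Join them by paths to a base point $e_0$, and compose these paths with a cutoff function. This changes $\Phi$ only by maps of rank at most one. So we may assume $\Phi=e_0$ outside a compact set, without changing $|\Lambda^2d\Phi|$ or the degree.

For even $m$, let $E_0$ be the pullback of the positive spinor bundle of $S^m$. The curvature of the latter has norm $\frac12$ on orthonormal pairs.

For odd $m$, let $\rho_0(x)=\mathrm c(e_0)^{-1}\mathrm c(x)$ act on a half-spin representation of $\mathbb R^{m+1}$, where $\mathrm c$ is Clifford multiplication. For orthonormal $e,e'\perp x$ we have $R^{\rho_0}(e,e')=\frac12\mathrm c(e)\mathrm c(e')$. Take $E_0=W_{\rho_0\circ\Phi}$.

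In both cases let $E_1$ be trivial of the same rank. The class $E_0-E_1$ is the pullback of a Bott generator, whose Chern character lies in top degree and has integral $\pm1$. So the admissibility integral is $\pm\deg\Phi$. ∎

## 3. Proofs of Theorems C and A

We use two facts about Dirac operators on complete manifolds; see [BB, §1], which extends [GL2].

- A twisted Dirac operator $D$ is essentially self-adjoint. It is Fredholm if $\|u\|\le C\|Du\|$ for all compactly supported $u$ with support outside some fixed compact set.
- If two Fredholm Dirac-type operators agree outside a compact set, the difference of their indices is the integral of the difference of their index densities.

Assume (1.3), fix $\mathbf E$, and put
$$V=\operatorname{scal}-2m(m-1)|R^{\mathbf E}|,\qquad Q_s(\varphi)=\int s|d\varphi|^2+V\varphi^2 .$$
Enlarge $K$ to contain the support of $|R^{\mathbf E}|$. Choose smooth functions with $\psi_0^2+\psi_1^2=1$, where $\psi_0$ has compact support $L$ and $\psi_1$ vanishes near $K$. Then
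$$Q_c(\varphi)=Q_c(\psi_0\varphi)+Q_c(\psi_1\varphi)-c\int(|d\psi_0|^2+|d\psi_1|^2)\varphi^2 .$$
By (1.3), every compactly supported Lipschitz function $\varphi$ therefore satisfies
$$Q_c(\varphi)\ge\delta\int_M\varphi^2-C\int_L\varphi^2 .\tag{3.1}$$

Let $D$ be the Dirac operator of $M$ twisted by $E_i$ if $m$ is even, or by some $E_i|_{M\times\{t\}}$ if $m$ is odd. The twisting term in the Lichnerowicz formula has norm at most $\frac{m(m-1)}2|R^{\mathbf E}|$. Hence, pointwise,
$$D^2-\nabla^*\nabla\ge V/4.\tag{3.2}$$

We recall the refined Kato inequality. For a smooth section $u$ and an orthonormal frame $(e_j)$, put $\mathcal P_j=\nabla_{e_j}u+\frac1m e_j\cdot Du$. Then
$$\sum_j e_j\cdot\mathcal P_j=0,\qquad \sum_j|\mathcal P_j|^2=|\nabla u|^2-\tfrac1m|Du|^2 .$$
Cauchy–Schwarz gives $|\mathcal P_1|^2\le\frac{m-1}m\sum_j|\mathcal P_j|^2$. Taking $e_1$ along the gradient of $|u|$, we obtain
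$$\big|d|u|\big|\le\sqrt{4/a}\,|\nabla u|+\tfrac1m|Du|\quad\text{almost everywhere}.\tag{3.3}$$

### Step 1. One of the operators $D$ has nonzero $L^2$-kernel

Since $c<a$, (3.3) gives $c|d|u||^2\le4|\nabla u|^2+C|Du|^2$. For $u$ compactly supported in $M\setminus K$, (1.3) and (3.2) then give
$$\delta\|u\|^2\le Q_c(|u|)\le(4+C)\|Du\|^2 .$$
So every $D$ is Fredholm. Suppose that all of them have zero kernel, and hence are invertible. For even $m$, this contradicts admissibility by the relative index theorem.

For odd $m$, fix $i$ and write $D_t$ for the operator on $M\times\{t\}$. The commutator
$$[\nabla_{\partial_t},D_t]=\sum_je_j\cdot R^{E_i}(\partial_t,e_j)$$
is bounded, because it has compact support. After parallel transport in $t$, the $D_t$ thus form a norm-continuous family of bounded perturbations of one operator. By compactness, $\|D_tu\|\ge\epsilon\|u\|$ with $\epsilon>0$ independent of $t$.

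For the metric $g+\ell^2dt^2$ on $X$, the two chiral Dirac operators are identified with $D_t\pm\ell^{-1}\nabla_{\partial_t}$. Integration by parts gives
$$\|(D_t\pm\ell^{-1}\nabla_{\partial_t})u\|^2\ge(\epsilon^2-C/\ell)\|u\|^2$$
for compactly supported $u$ on $X$. For large $\ell$, the Dirac operators of $X$ twisted by $E_0$ and by $E_1$ are therefore both invertible. This again contradicts the relative index theorem.

### Step 2. Improved integrability

Fix a nonzero $u\in L^2$ with $Du=0$. It is smooth by elliptic regularity. Put
$$h=|u|,\qquad\alpha=\frac{m-2}{m-1}=\frac4b,\qquad w=h^\alpha .$$
We claim that $w\in L^2$.

By (3.2) and (3.3), $2\Delta(h^2)\ge a|dh|^2+Vh^2$ almost everywhere. Multiplying by $\xi^2$, for $\xi$ compactly supported and Lipschitz, and integrating by parts gives
$$\int J+V\xi^2h^2\le0,\qquad J:=a\xi^2|dh|^2+8\xi h\langle d\xi,dh\rangle.\tag{3.4}$$
Let $\tau>0$, and let $\zeta$ be a compactly supported Lipschitz function. Take
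$$\xi=\zeta\max(h,\tau)^{\alpha-1},\qquad F=F_\tau=h\max(h,\tau)^{\alpha-1},$$
so that $\xi h=\zeta F$. The function $F_\tau$ is locally Lipschitz. It lies in $L^2$ because $F_\tau\le\tau^{\alpha-1}h$, and it increases to $w$ as $\tau\downarrow0$.

Using $a+8(\alpha-1)=4\alpha$, one computes that almost everywhere
$$J=\begin{cases}b|d(\zeta F)|^2-bF^2|d\zeta|^2&\text{on }\{h>\tau\},\\[2pt] a\zeta^2|dF|^2+8\zeta F\langle d\zeta,dF\rangle&\text{on }\{h\le\tau\}.\end{cases}\tag{3.5}$$
Since $c<a<b$, in both regions $J\ge c|d(\zeta F)|^2-CF^2|d\zeta|^2$, where $C=C(m,c)$. Combining this with (3.4) and (3.1) gives
$$\delta\int\zeta^2F_\tau^2\le C\int F_\tau^2|d\zeta|^2+C\int_L\zeta^2w^2,$$
with $C$ independent of $\tau$ and $\zeta$.

By completeness there are cutoffs $0\le\zeta_j\le1$ with $\zeta_j\to1$ pointwise and $|d\zeta_j|\le1/j$. Letting $j\to\infty$ with $\tau$ fixed gives $\delta\int F_\tau^2\le C\int_Lw^2$. Now let $\tau\downarrow0$. Monotone convergence proves the claim.

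### Step 3. Proof of Theorem C

Suppose, for a contradiction, that $Q_b(\varphi)\ge\epsilon\|\varphi\|^2$ for some $\epsilon>0$ and all $\varphi\in C_c^\infty(M)$. The same then holds for compactly supported Lipschitz functions.

Fix $\zeta$, and consider the locally Lipschitz function $w_\tau=\max(h,\tau)^\alpha$. On $\{h>\tau\}$ it equals $F$. On $\{h\le\tau\}$ it is constant, and there $F\le\tau^\alpha$ and $J\ge-4F^2|d\zeta|^2$. So (3.4) and (3.5) give
$$Q_b(\zeta w_\tau)-b\int w_\tau^2|d\zeta|^2=\int_{\{h>\tau\}}(J+V\zeta^2F^2)+\tau^{2\alpha}\int_{\{h\le\tau\}}V\zeta^2\le C_\zeta\,\tau^{2\alpha}.$$
Letting $\tau\to0$ gives $\epsilon\int\zeta^2w^2\le b\int w^2|d\zeta|^2$. Take $\zeta=\zeta_j$ and let $j\to\infty$. Since $w\in L^2$, we get $w=0$, a contradiction. ∎

### Proof of Theorem A

Let $\sigma=\inf\operatorname{scal}$. If $\sigma\le-a\lambda_1$, there is nothing to prove. Otherwise $\sigma+c\lambda_1>0$ for some $c\in[0,a)$, so (1.3) holds. Theorem C gives $\sigma+b\lambda_1\le2m(m-1)\max|R^{\mathbf E}|$ for every admissible pair. Take the infimum over $\mathbf E$. ∎

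## 4. Tools for the construction

Let $g=v^{4/(m-2)}g_0$ and $f=z/v$, with $v,z>0$. Write $\Delta$ for the Laplacian of the background metric $g_0$. Then
$$\operatorname{scal}_g=v^{-\frac{m+2}{m-2}}(\operatorname{scal}_{g_0}v-b\Delta v),\qquad-\frac{\Delta_gf}f=v^{-\frac4{m-2}}\Big(\frac{\Delta v}v-\frac{\Delta z}z\Big).\tag{4.1}$$
For a hypersurface with $g_0$-unit normal $\nu$ and mean curvature $H_{g_0}=\operatorname{div}\nu$,
$$H_g=v^{-\frac2{m-2}}\big(H_{g_0}+\tfrac b2\,\partial_\nu\log v\big).\tag{4.2}$$

Let $P$ be a Riemannian manifold with boundary and outward unit normal $n$. For $f>0$ and compactly supported $\varphi$, integrating $|d\varphi|^2\ge\langle df,d(\varphi^2/f)\rangle$ gives Barta's inequality:
$$\int_P|d\varphi|^2\ge\int_P\frac{-\Delta_gf}f\,\varphi^2+\int_{\partial P}(\partial_n\log f)\,\varphi^2.\tag{4.3}$$
No boundary condition on $\varphi$ is needed.

We smooth corners with a regularized minimum. For small $\tau>0$, choose a smooth even convex function $\beta_\tau$ with $\beta_\tau(t)=|t|$ for $|t|\ge\tau$. For $x,y>0$ put
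$$\mu_\tau(x,y)=\frac{x+y}2\Big(1-\beta_\tau\Big(\frac{x-y}{x+y}\Big)\Big).$$
This function is smooth, positive, symmetric, concave and homogeneous of degree one. Being positive and concave, it is nondecreasing in each variable. It equals $\min(x,y)$ when $|x-y|\ge\tau(x+y)$. Elsewhere, $x/\mu_\tau$ and $y/\mu_\tau$ are both $1+O(\tau)$.

For $g_i=v_i^{4/(m-2)}g_0$, define $\min_\tau(g_1,g_2)=\mu_\tau(v_1,v_2)^{4/(m-2)}g_0$. By homogeneity, this does not depend on the choice of $g_0$ in the conformal class.

**Lemma 4.1.** *If $g_1$ and $g_2$ have scalar curvature $>\sigma$ on a compact set, then so does $\min_\tau(g_1,g_2)$ for small $\tau$.*

*Proof.* Let $v=\mu_\tau(v_1,v_2)$ and $p_i=v_i\,\partial_i\mu_\tau/v\ge0$. Euler's identity gives $p_1+p_2=1$. Concavity gives $\Delta v\le\sum_i\partial_i\mu_\tau\,\Delta v_i$. By (4.1), the scalar curvature is at least
$$\sum_ip_i\,(v_i/v)^{4/(m-2)}\operatorname{scal}_{g_i}.$$
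Finally, $v_i/v=1+O(\tau)$ wherever $p_i\ne0$. ∎

## 5. Trees of spheres

**Proposition 5.1.** *For all $\lambda,\varepsilon>0$ there is a domain $\Omega\subsetneq S^m$ with a complete metric, conformal to the round one, such that*
$$\operatorname{scal}>m(m-1)-b\lambda-\varepsilon,\qquad\lambda_1(\Omega)>\lambda-\varepsilon .$$
*Moreover, there is a smooth $(1+\varepsilon)$-Lipschitz map $\Omega\to S^m$ of degree one which is locally constant outside a compact set.*

We remove many small balls from the sphere, with radii at the critical "crushed ice" scale of [RT]. We then reflect repeatedly across their boundaries, in the spirit of the doubling construction of [GL1].

*Proof.* Let $g_0$ be the round metric. In Steps 1–3, distances, volumes and $\Delta$ refer to $g_0$.

Put $q(x)=x/(1+x)$. Fix $\theta\in(0,1)$ with $\theta\lambda<\varepsilon/4$. Then fix $T\in(1,2)$ and $\Theta>0$ such that
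$$q(\theta T)+q\big((\theta+\Theta)T\big)>2q(T).\tag{5.1}$$
This is possible: as $T\downarrow1$ and $\Theta\to\infty$, the two sides tend to $q(\theta)+1$ and $1$.

**Step 1. A sum of Green functions.** Let $x_1,\dots,x_N$ be a maximal $2\delta$-separated subset of $S^m$, with Voronoi cells $Z_i$. Thus $B(x_i,\delta)\subset Z_i\subset\overline B(x_i,2\delta)$. All asymptotics below are for $\delta\to0$, uniformly in the point and in the indices.

Let $G(\operatorname{dist}(x,y))$ be the Green function of $-\Delta$ with mean zero. It satisfies
$$G'(\rho)=-\frac{1-|B_\rho|/|S^m|}{|\partial B_\rho|}.$$
So $G$ is decreasing. As $\rho\to0$, we have $G\sim c_m\rho^{2-m}$ and $G'\sim-(m-2)c_m\rho^{1-m}$ for a constant $c_m>0$. Put
$$\rho_i=\operatorname{dist}(\cdot,x_i),\qquad U_i=\lambda|Z_i|\,G(\rho_i),\qquad U=\sum_{i=1}^NU_i .$$
Away from the poles, $\Delta U=\lambda$ and $\Delta U_i=O(\delta^m)$. We claim that on $Z_i$,
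$$U-U_i=O(\delta),\qquad d(U-U_i)=O(1),\qquad |U_j|+|dU_j|=O(\delta)\ \ (j\ne i).\tag{5.2}$$

Fix $x\in Z_i$. For $j\ne i$ we have $\rho_j(x)\ge\delta$, which gives the last estimate. It also gives $\operatorname{dist}(x,y)\le3\rho_j(x)$ for $y\in Z_j$. Hence
$$|Z_j|\,\rho_j(x)^{-k}\le3^k\int_{Z_j}\operatorname{dist}(x,y)^{-k}\,dy\qquad(k=m-1,\ m-2).\tag{5.3}$$
Summing with $k=m-1$ gives the second estimate.

For the first estimate, subtract $0=\lambda\int G(\operatorname{dist}(x,y))\,dy$ from $(U-U_i)(x)$, cell by cell. The cells with $\rho_j(x)\le4\delta$, including $Z_i$, lie in $\overline B(x,6\delta)$. By (5.3) they contribute $O(\delta^2)$. On every other cell,
$$|G(\rho_j(x))-G(\operatorname{dist}(x,y))|\le C\delta\,\rho_j(x)^{1-m},$$
so by (5.3) these cells contribute $O(\delta)$ in total. This proves (5.2).

Define $r_i$ by $c_m\lambda|Z_i|r_i^{2-m}=T$, and set $s=\delta^{(m-1)/(m-2)}$. Then $r_i\asymp\delta^{m/(m-2)}$, so $r_i\ll s\ll\delta$. Put
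$$P=S^m\setminus\bigcup_iB(x_i,r_i),\qquad P'=S^m\setminus\bigcup_iB(x_i,s),\qquad\Sigma_i=\partial B(x_i,r_i).$$
On $Z_i\cap P$ we have $-o(1)\le U_i\le T+o(1)$. On $Z_i\cap P'$ we have $U_i=o(1)$. On $\Sigma_i$, with $\nu=-\nabla\rho_i$ the outward normal of $P$,
$$U_i=T+o(1),\qquad\frac{r_i}{m-2}\,\partial_\nu U_i=T+o(1).\tag{5.4}$$

**Step 2. A metric and supersolutions on $P$.** Choose a smooth $\chi:S^m\to[0,1]$ equal to $1$ on $\bigcup_i B(x_i,s)$ and supported in $\bigcup_i B(x_i,2s)$. Its support has volume $O((s/\delta)^m)=o(1)$. Let
$$\eta(x)=\int G(\operatorname{dist}(x,y))\chi(y)\,dy .$$
The kernels $G$ and $G'$ are integrable, so $\|\eta\|_{C^1}=o(1)$. Also $\Delta\eta=-\chi+o(1)$.

Put $U_0=0$. For constants $A_2\ge A_1>0$ to be chosen, and $0\le j\le N$, define
$$v=1+U+A_1\eta,\qquad z_j=1+\theta U+\Theta U_j+A_2\eta,$$
$$g=v^{4/(m-2)}g_0,\qquad f_j=z_j/v .$$
On $P$ we have
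$$\Delta v=\lambda-A_1\chi+o(1),\qquad\Delta z_j=\theta\lambda-A_2\chi+o(1).$$
For fixed $A_1,A_2$ and small $\delta$, the functions $v$ and $z_j$ take values in $[\frac12,C_0]$ on $P$. Here $C_0=4+2\Theta$ does not depend on $A_1,A_2$.

On $P'$, both $v$ and $z_j$ are $1+o(1)$. There (4.1) gives
$$\operatorname{scal}_g=m(m-1)-b\lambda+bA_1\chi+o(1),$$
$$-\Delta_gf_j/f_j=(1-\theta)\lambda+(A_2-A_1)\chi+o(1).$$

On $P\setminus P'$ we have $\chi=1$. Choose first $A_1$, and then $A_2$, so large that
$$C_0^{-\frac{m+2}{m-2}}\,b\,(A_1-\lambda-1)\ge m(m-1),\qquad C_0^{-\frac4{m-2}}\Big(\frac{A_2-\lambda}{C_0}-2A_1\Big)\ge\lambda .$$
By (4.1), the left-hand sides are lower bounds for $\operatorname{scal}_g$ and $-\Delta_gf_j/f_j$ on $P\setminus P'$ when $\delta$ is small. Thus, for small $\delta$, on all of $P$,
$$\operatorname{scal}_g>m(m-1)-b\lambda-\varepsilon/2,\qquad-\Delta_gf_j/f_j>\lambda-\varepsilon/2.\tag{5.5}$$

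**Step 3. Boundary terms.** By (5.2) and (5.4), on $\Sigma_i$ we have
$$\frac{r_i}{m-2}\partial_\nu\log v=q(T)+o(1),$$
$$\frac{r_i}{m-2}\partial_\nu\log z_j=\begin{cases}q(\theta T)+o(1),&j\ne i,\\ q((\theta+\Theta)T)+o(1),&j=i.\end{cases}$$
For small $\delta$, (5.1) therefore gives
$$\partial_\nu\log f_j+\partial_\nu\log f_i>0\quad\text{on }\Sigma_i\text{ whenever }j\ne i.\tag{5.6}$$
Since $H_{g_0}=-(m-1)\cot r_i$ and $T>1$, formula (4.2) gives
$$H_g=v^{-\frac2{m-2}}\,\frac{m-1}{r_i}\big(2q(T)-1+o(1)\big)>0\quad\text{on }\Sigma_i.\tag{5.7}$$

**Step 4. Reflection and the spectral bound.** Let $\gamma_i$ be the conformal reflection of $S^m$ in $\Sigma_i$. The closed balls $\overline B(x_i,r_i)$ are disjoint. By the classical Schottky construction, the $\gamma_i$ generate the free product $\Gamma=\mathbb Z_2*\dots*\mathbb Z_2$. This group acts properly on the domain $\Omega=\bigcup_{\gamma\in\Gamma}\gamma P$, with compact fundamental domain $P$. The tiles $\gamma P$ form a tree, in which $\gamma P$ meets $\gamma\gamma_iP$ along $\gamma\Sigma_i$.

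Since $\gamma_i$ fixes $\Sigma_i$ pointwise, $g|_P$ extends to a continuous $\Gamma$-invariant conformal metric $\bar g$ on $\Omega$.

Let $\varphi\in C_c^\infty(\Omega)$. For a reduced word $\gamma=\gamma_{i_1}\cdots\gamma_{i_k}$, apply (4.3) on $P$ to $\varphi\circ\gamma$, with $f=f_{i_k}$. For the empty word use $f_0$. Now sum over $\gamma$.

Each face can be written uniquely as $\gamma\Sigma_i$, where $\gamma$ is empty or ends in a letter $\gamma_j$ with $j\ne i$; set $j=0$ in the first case. The two adjacent tiles use $f_j$ and $f_i$. By (5.6), their boundary terms on this face have nonnegative sum. Hence (5.5) gives
$$\int_\Omega|d\varphi|^2_{\bar g}\,dV_{\bar g}\ge(\lambda-\varepsilon/2)\int_\Omega\varphi^2\,dV_{\bar g}.\tag{5.8}$$

**Step 5. Smoothing.** The formula for $g$ defines a smooth metric on a neighborhood of $P$. The metrics $g$ and $\gamma_i^*g$ agree on $\Sigma_i$, where their mean curvatures with respect to $\nu$ are $H_g$ and $-H_g$.

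By (4.2) and (5.7), on a thin $\gamma_i$-invariant collar of $\Sigma_i$ we have $g<\gamma_i^*g$ on the side of $P$, and $g>\gamma_i^*g$ on the other side. So $\bar g=\min(g,\gamma_i^*g)$ on this collar. If the collar is thin enough, both metrics satisfy the curvature bound in (5.5) on it.

Replace $\bar g$ on the collar by $\min_\tau(g,\gamma_i^*g)$. This metric is $\gamma_i$-invariant, and for small $\tau$ it equals $\bar g$ near the boundary of the collar. Do this for each $i$ and transport the changes by $\Gamma$.

The result is a smooth $\Gamma$-invariant metric on $\Omega$, complete because the action is cocompact. By Lemma 4.1, it has the required scalar curvature. It is $(1+O(\tau))$-bi-Lipschitz to $\bar g$, so (5.8) gives $\lambda_1>\lambda-\varepsilon$ for small $\tau$.

**Step 6. The map.** Choose a smooth function $\psi$ on $[0,\delta]$ such that $\psi=0$ on $[0,s]$, $\psi(\rho)=\rho$ near $\delta$, and
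$$0\le\psi(\rho)\le\rho,\qquad 0\le\psi'\le\frac{\delta}{\delta-2s}.$$
Let $\Psi:S^m\to S^m$ be the radial map $\rho_i\mapsto\psi(\rho_i)$ on each $B(x_i,\delta)$, and the identity elsewhere. It has degree one and is $(1+o(1))$-Lipschitz for $g_0$.

The map $\Psi$ is locally constant outside the compact set $P'\subset\Omega$. On $P'$ our metric is $(1+o(1))g_0$. So $\Psi|_\Omega$ is the required map when $\delta$ is small. ∎

## 6. Attaining equality

We combine a sequence of these examples into one manifold.

**Lemma 6.1.** *Let $M_k$, $k\ge1$, be complete noncompact locally conformally flat spin $m$-manifolds with $\inf_{M_k}\operatorname{scal}>\sigma$ and $\lambda_1(M_k)>\lambda\ge 0$. Let $K_k\subset M_k$ be compact. Then $M_1\#M_2\#\cdots$ has a complete locally conformally flat metric with $\operatorname{scal}\ge\sigma$ and $\lambda_1\ge\lambda$. It agrees with the given metrics outside small balls disjoint from the $K_k$.*

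*Proof.* On $M_k$ choose $f_k>0$ with $-\Delta f_k=\lambda_1(M_k)f_k$; such a function exists on every complete noncompact manifold [FS, Theorem 1]. Fix $\ell_k\in(\lambda,\lambda_1(M_k))$. Choose two small conformal coordinate balls in $M_k\setminus K_k$, at distance at least one from each other. In $M_1$, choose only one ball.

*Opening a neck.* In one such ball, write the metric as $v_0^{4/(m-2)}|dx|^2$ with $v_0(0)=1$, and put $z_0=f_kv_0$. Fix a cutoff $\zeta$ supported in the ball and equal to $1$ near $0$.

For small $r$, choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $|x|\le\sqrt r$ and supported in $|x|\le2\sqrt r$. Its Newtonian potential $\eta$ satisfies $\Delta\eta=-\chi$, and $\|\eta\|_{C^1}\to0$ as $r\to0$. Put $y=(r/|x|)^{m-2}$ and
$$v=v_0+\zeta\,(2y+A_1\eta),\qquad z=z_0+\zeta\,\big(4z_0(0)\,y+A_2\eta\big).$$
On $|x|\ge r/2$, as $r\to0$,
$$\Delta v=\Delta v_0-A_1\chi+o(1),\qquad\Delta z=\Delta z_0-A_2\chi+o(1).$$
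On $|x|\ge\sqrt r$ we have $v=v_0+o(1)$ and $z=z_0+o(1)$. On $r/2\le|x|\le\sqrt r$ we have $\chi=1$, and for small $r$ both $v$ and $z$ lie between positive constants independent of $A_1,A_2$.

As in Step 2 of Section 5, choose $A_1$ large, and then $A_2$ large with $A_2/z_0\ge A_1/v_0$. For small $r$, (4.1) shows that $g'=v^{4/(m-2)}|dx|^2$ and $f=z/v$ satisfy
$$\operatorname{scal}_{g'}>\sigma,\qquad-\Delta_{g'}f/f>\ell_k\qquad\text{on }|x|\ge r/2 .$$
On $|x|=r$, with $\nu$ pointing towards the origin,
$$\frac r{m-2}\,\partial_\nu\log f\longrightarrow\frac45-\frac23>0 .$$

Make this change in each chosen ball, and let $M_k'$ be $M_k$ with the sets $\{|x|<r\}$ removed. By (4.3),
$$\int_{M_k'}|d\varphi|^2\ge\ell_k\int_{M_k'}\varphi^2\tag{6.1}$$
for all compactly supported $\varphi$, with no boundary condition.

*Gluing.* To join $M_k$ to $M_{k+1}$, use the same small $r$ in one ball of each. Identify the annuli $r/2\le|x|\le2r$ by the inversion $x\mapsto r^2x/|x|^2$, with the charts oriented oppositely. In the first chart, the two conformal factors are
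$$v_1=1+2y+o(1),\qquad v_2=2+y+o(1).$$
Thus $v_1-v_2=y-1+o(1)$. For small $r$ and $\tau$, the function $\mu_\tau(v_1,v_2)$ equals $v_1$ near $|x|=2r$ and equals $v_2$ near $|x|=r/2$. It defines a smooth metric on the connected sum, with $\operatorname{scal}>\sigma$ by Lemma 4.1.

This conformal factor is $(1+o(1)+O(\tau))v_1$ on $|x|\ge r$, and $(1+o(1)+O(\tau))v_2$ on $|x|\le r$. Choose $r$ and $\tau$ for each neck so small that (6.1) holds for the new metric on each $M_k'$, with $\lambda$ in place of $\ell_k$. Each neck is subject to only finitely many conditions. Summing over $k$ gives $\lambda_1\ge\lambda$.

The connected sum is spin. A path of finite length meets only finitely many of the complete pieces $M_k'$, so the metric is complete. ∎

### Proof of Theorem B

It suffices to find $M$ with
$$\lambda_1(M)\ge\lambda,\qquad\kappa(M)\le\kappa,\qquad\operatorname{scal}\ge S(\lambda,\kappa).\tag{6.2}$$
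Indeed, Theorem A then gives
$$S(\lambda,\kappa)\le\inf\operatorname{scal}\le S(\lambda_1(M),\kappa(M))\le S(\lambda,\kappa).$$
The function $S$ is strictly decreasing in $\lambda$, and strictly increasing in $\kappa$ where $S>-a\lambda$. This yields all the asserted equalities.

*Case 1: $S(\lambda,\kappa)=-a\lambda$.* Take the simply connected space form of curvature $-4\lambda/(m-1)^2$. It has $\lambda_1=\lambda$ and $\operatorname{scal}=-a\lambda$. Compose the inverse exponential map with a scaling and a fixed collapse map $\mathbb R^m\to S^m$. This gives degree-one maps, constant at infinity, with arbitrarily small Lipschitz constant. So $\kappa(M)=0$ by Lemma 2.1.

*Case 2: $S(\lambda,\kappa)>-a\lambda$.* Then $\kappa>0$, and by scaling we may assume $\kappa=\frac12$. Put $\sigma=S(\lambda,\frac12)=m(m-1)-b\lambda$. If $\lambda=0$, take the unit sphere.

Suppose $\lambda>0$. Given $t>1$, choose $\lambda'>\lambda$ with $tm(m-1)-b\lambda'>\sigma$. Apply Proposition 5.1 with $\lambda'/t$ in place of $\lambda$, and divide the metric by $t$. For small $\varepsilon$, the resulting manifold has $\inf\operatorname{scal}>\sigma$ and $\lambda_1>\lambda$. It is spin, being a domain in $S^m$. Its map to $S^m$ satisfies $|\Lambda^2d\Phi|\le t(1+\varepsilon)^2$.

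Letting $t\downarrow1$ and $\varepsilon\downarrow0$ gives a sequence $(M_k,\Phi_k)$ with $\limsup_k\sup|\Lambda^2d\Phi_k|\le1$. Apply Lemma 6.1 with $K_k=\operatorname{supp}d\Phi_k$, and call the resulting manifold $M$. Each $\Phi_k$ is constant on each gluing ball of $M_k$, so it extends by constants to a degree-one map on $M$. Lemma 2.1 gives $\kappa(M)\le\frac12$, which proves (6.2).

Finally, for even $m$ the pairs in Lemma 2.1 are admissible in the sense of [L1]. In every case we therefore have
$$\kappa(M)\le1/\widehat A^+\text{-cw}_2(M)\le\kappa,$$
which gives the last assertion of Theorem B. ∎

## References

- [BB] C. Bär, W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, Surv. Differ. Geom. 17 (2012); arXiv:1101.1196.
- [BC] F. Bei, S. Cecchini, *Geometric rigidity via almost-harmonic twisted spinors*, arXiv:2606.19567.
- [CGH] D. Calderbank, P. Gauduchon, M. Herzlich, *Refined Kato inequalities and conformal weights in Riemannian geometry*, J. Funct. Anal. 173 (2000).
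- [Da] H. Davaux, *An optimal inequality between scalar curvature and spectrum of the Laplacian*, Math. Ann. 327 (2003).
- [FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature*, Comm. Pure Appl. Math. 33 (1980).
- [Ge] E. Getzler, *The odd Chern character in cyclic homology and spectral flow*, Topology 32 (1993).
- [GL1] M. Gromov, H. B. Lawson, *Spin and scalar curvature in the presence of a fundamental group I*, Ann. of Math. 111 (1980).
- [GL2] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983).
- [Gr] N. Große, *The Hijazi inequality on conformally parabolic manifolds*, arXiv:0804.3878.
- [Hi] O. Hijazi, *A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors*, Comm. Math. Phys. 104 (1986).
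- [L1] D. Liu, *A sharp inequality relating scalar curvature, bottom spectrum, and the relative $\widehat A$-cowaist on complete manifolds*, arXiv:2603.20864.
- [L2] D. Liu, *Sharp quantitative Llarull's theorem and scalar-curvature rigidity with boundary*, arXiv:2601.15043.
- [L3] D. Liu, *Bottom spectrum, vertical $\widehat A$-cowaist and scalar curvature rigidity*, arXiv:2605.18269.
- [Ll] M. Llarull, *Sharp estimates and the Dirac operator*, Math. Ann. 310 (1998).
- [LSWZ] Y. Li, G. Su, X. Wang, W. Zhang, *Llarull's theorem on odd dimensional manifolds: the noncompact case*, arXiv:2404.18153.
- [MW] O. Munteanu, J. Wang, *Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound*, arXiv:2607.06508.
- [RT] J. Rauch, M. Taylor, *Potential and scattering theory on wildly perturbed domains*, J. Funct. Anal. 18 (1975).
- [WZ1] J. Wang, B. Zhu, *Sharp bottom spectrum and scalar curvature rigidity*, arXiv:2408.08245.
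- [WZ2] J. Wang, B. Zhu, *Scalar curvature, sharp bottom spectrum and geometric rigidity*, arXiv:2606.11957.
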